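# Rounding and circular coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Youngs, a quadrangulation of the projective plane is either bipartite or needs four colors. Naserasr, Pujol and Wang recently extended this gap to signed graphs. If all faces of a signed graph on the projective plane have length $k$, its circular chromatic number avoids $(2,\frac{2k}{k-2})$ when the faces are positive, and avoids $(\frac{2k}{k-1},\frac{2k-2}{k-2})$ when they are negative.

We derive both gaps from one step. On a circle of length 2, the difference of colors along an edge is an integer plus a small error. Rounding the errors to $0$, or to $\pm\frac1k$, preserves their sum around every face. On the projective plane, this forces the rounded errors to come from a coloring, and that coloring is optimal. The more general bounds for systems of cycles follow in a few lines each. An example shows that for pentagonal faces the gap ends at $\frac83$.

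## 1 Introduction

Youngs [11] proved in 1996 that no quadrangulation of the projective plane is 3-chromatic. Archdeacon et al. [1] and Mohar and Seymour [7] found the corresponding obstruction on other nonorientable surfaces. DeVos, Goddyn, Mohar, Vertigan and Zhu [2] refined the result to circular colorings and larger even faces. Enami and Matsushita [4] extended that refinement to cell complexes, using discrete fundamental groups. Certain signed quadrangulations were treated by winding numbers in [5].

Naserasr, Pujol and Wang [9] then developed winding numbers into a general framework. Their main results are two lower bounds for signed graphs containing a suitable system of cycles (Theorems 4 and 5 below) and two gaps on the projective plane (Theorem 7). For positive cycles, they form an Eulerian multigraph, remove its directed 2-cycles, decompose the rest into pairs of equal cycles, and compare half-integral winding numbers. For negative cycles, they use a signed dual. The signed gaps are stated as applications, with the details omitted.

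Here we prove these results at full strength, together with their versions for graphs. The decomposition into cycles is replaced by one congruence. The two gaps have a common proof, which needs neither a dual nor the theorems on systems of cycles: a coloring below the threshold is rounded directly to an optimal one.

The language we use is known. Circular tensions of signed graphs appear in [6], and our description of colorings is a rescaling of the one in [8]. Proposition 3 is a version of the estimates for a single cycle in [9], and is proved here from the definitions. Lemma 6 is the standard fact that local tensions on the projective plane are tensions; the use of local tensions for circular coloring comes from [2]. Sums over faces of the kind used in Theorem 4 are familiar for 3-colorings; see [1, 7, 3]. Our contribution is the rounding step and the resulting shorter proofs.

Section 2 treats a single cycle, and Section 3 proves the theorems. Section 4 gives examples, one of which corrects a numerical claim of [9] about pentagonal faces.

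### 1.1 Signed graphs

Graphs are finite and loopless, and may have parallel edges. In a *signed graph* $\widehat G$, each edge is positive or negative. A cycle is *negative* if it has an odd number of negative edges, and *positive* otherwise. If all cycles are positive, $\widehat G$ is *balanced*.

For $r\ge2$, a *circular $r$-coloring* places the vertices on a circle of circumference $r$, subject to two rules. The ends of a negative edge are at distance at least 1. Each end of a positive edge is at distance at least 1 from the antipode of the other. The infimum of the possible $r$ is $\chi_c(\widehat G)$. This notion is from [10], with the sign convention of [9]. An ordinary graph is regarded as having only negative edges.

Throughout, $k\ge2$ is an integer, and a fraction with denominator zero means $\infty$.

### 1.2 Tensions

Every edge gives two opposite arcs. An *assignment* is a function $s$ on the arcs with $s(yx)=-s(xy)$. For a directed cycle $C$, we write $s(C)$ for the sum of $s$ over its arcs.

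A function $f$ on the vertices gives the assignment $df(xy)=f(y)-f(x)$, called a *tension*. An assignment is a tension if and only if it sums to zero on every directed cycle. Indeed, one recovers $f$ by summing along paths from a root in each component.

## 2 General setting for signed graphs

Scale the circle of circumference $r$ to $\mathbb R/2\mathbb Z$, so that the antipode of $x$ is $x+1$. Represent the color of each vertex $v$ by a real number $f(v)$, and put
$$\delta=1-\frac2r .$$

On a negative edge, $df$ must be at distance at least $2/r$ from the even integers, that is, within $\delta$ of an odd integer. On a positive edge, it must likewise be within $\delta$ of an even integer. Since $\delta<1$, this integer is unique. The definition therefore reads as follows.

**Observation 1.** *A function $f:V(G)\to\mathbb R$ represents a circular $r$-coloring if and only if*
$$df=n+t,$$
*where $n$ is an integer assignment that is odd exactly on the negative edges, and $|t|\le\delta$ on every arc.*

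We call $t$ the *error* of $f$, and keep the notation $n,t,\delta$ whenever a coloring is given. The parameter $\delta$ increases with $r$, and the relevant values are these:

| $\delta$ | $0$ | $\frac1k$ | $\frac1{k-1}$ | $\frac2k$ |
|---|---|---|---|---|
| $r$ | $2$ | $\frac{2k}{k-1}$ | $\frac{2k-2}{k-2}$ | $\frac{2k}{k-2}$ |

Since $df$ sums to zero around a cycle, we obtain the next observation.

**Observation 2.** *For every directed cycle $C$, the sum $t(C)=-n(C)$ is an integer. It is even if $C$ is positive, and odd if $C$ is negative.*

**Proposition 3.** *Let $C$ be a cycle of a circularly colored signed graph.*

*(a) If $C$ is positive of length at most $k$ and $\delta<\frac2k$, then $t(C)=0$.*

*(b) If $C$ is negative of length $k$, then $\delta\ge\frac1k$. If moreover $\delta<\frac1{k-1}$, then $C$ can be directed so that $t(C)=1$ and $t>0$ on all its arcs.*

*Proof.* In (a), $t(C)$ is an even integer with $|t(C)|\le k\delta<2$.

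In (b), direct $C$ so that the odd integer $t(C)$ is at least 1. Then $k\delta\ge1$. If $\delta<\frac1{k-1}$, any $k-1$ of the errors on $C$ add up to less than 1. So the remaining error is positive, and $t(C)<1+\delta<2$. ∎

## 3 Lower bounds on the circular chromatic number

### 3.1 Positive cycles

Let $\mathcal C$ be a family of directed cycles, and fix a reference direction on each edge. The *degree* $\deg(e)$ of an edge is the number of cycles of $\mathcal C$ traversing it forward minus the number traversing it backward. It is even exactly when $e$ lies in an even number of these cycles. In that case its residue modulo 4 does not depend on the reference direction.

**Theorem 4** ([9])**.** *Let $\mathcal C$ be a family of directed positive cycles of $\widehat G$, each of length at most $k$. Suppose that all edges have even degree, and that the degrees of the negative edges add up to $2$ modulo $4$. Then $\chi_c(\widehat G)\ge\frac{2k}{k-2}$.*

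*Proof.* Take any circular coloring. The degrees are even and $n$ is odd exactly on the negative edges, so
$$\sum_{C\in\mathcal C}n(C)=\sum_e\deg(e)\,n(e)\equiv\sum_{e\text{ negative}}\deg(e)\equiv2\pmod 4 .$$
Hence $t(C)=-n(C)\neq0$ for some $C\in\mathcal C$, and Proposition 3(a) gives $\delta\ge\frac2k$. ∎

For example, let $\widehat G$ be embedded on a surface with positive faces of length at most $k$. Suppose that cutting along some disjoint one-sided cycles makes the surface orientable, and direct the faces by such an orientation. The edges of these cycles have degree $\pm2$, and all other edges have degree 0. So the theorem applies whenever an odd number of these cycles are negative.

### 3.2 Negative cycles

Call a family of cycles *compatible* if its members can be directed so that no edge is traversed in both directions. In the terminology of [9], this says that the signed dual of the family is balanced.

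**Theorem 5** ([9])**.** *If $\widehat G$ contains a family of negative $k$-cycles that is not compatible, then $\chi_c(\widehat G)\ge\frac{2k-2}{k-2}$.*

*Proof.* Given a coloring with $\delta<\frac1{k-1}$, direct each cycle as in Proposition 3(b). An edge is then traversed only in the direction in which its error is positive, so the family is compatible. ∎

### 3.3 Signed graphs on the projective plane

Embeddings are cellular, and we identify a face with its boundary. We need one fact about the surface.

**Lemma 6.** *Let $G$ be embedded on the projective plane. Let $s$ be an assignment with values in $\mathbb R$, or in $\mathbb Z_k$ with $k$ odd. If $s$ sums to zero around every face, then $s$ is a tension.*

*Proof.* View the projective plane as the sphere with antipodal points $x,x'$ identified, and lift $G$ and $s$ to the sphere. Each cycle of the lifted graph bounds a disc. Adding up the faces in this disc, all taken clockwise, shows that the lift of $s$ sums to zero on the cycle. Thus the lift is $dg$ for some $g$.

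The lift is invariant under the antipodal map, so it also equals $dh$, where $h(x)=\frac12\bigl(g(x)+g(x')\bigr)$. Since $h(x)=h(x')$, this $h$ is a function on $V(G)$, and $s=dh$. ∎

**Theorem 7** ([9])**.** *Let $\widehat G$ be a signed graph embedded on the projective plane.*

*(i) If every face is a positive cycle of length at most $k$, then either $\widehat G$ is balanced and $\chi_c(\widehat G)=2$, or $\chi_c(\widehat G)\ge\frac{2k}{k-2}$.*

*(ii) If every face is a negative $k$-cycle, then either $\chi_c(\widehat G)=\frac{2k}{k-1}$, or $\chi_c(\widehat G)\ge\frac{2k-2}{k-2}$.*

*Proof.* Suppose the second alternative fails. Then there is a coloring $f$, with $df=n+t$, such that $\delta<\frac2k$ in case (i) and $\delta<\frac1{k-1}$ in case (ii). Round its error by setting
$$t^*=0\ \text{ in case (i)},\qquad t^*=\frac{\operatorname{sgn}(t)}{k}\ \text{ in case (ii)}.$$

By Proposition 3, $t^*(F)=t(F)$ for every face $F$. Both sums are 0 in case (i), and both are 1 in case (ii) when $F$ is suitably directed. Lemma 6 now gives $t-t^*=dh$ for some $h$, and therefore
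$$d(f-h)=n+t^* .$$
By Observation 1, $f-h$ is a coloring with error $t^*$.

In case (i), this gives $\chi_c(\widehat G)=2$, and every cycle is positive by Observation 2. In case (ii), it gives $\chi_c(\widehat G)\le\frac{2k}{k-1}$, and Proposition 3(b) applied to a face gives the reverse inequality. ∎

**Corollary 8** ([9])**.** *A simple signed triangulation of the projective plane with positive faces is either balanced or has circular chromatic number 6.*

*Proof.* Theorem 7(i) gives the lower bound. By Euler's formula, every subgraph has a vertex of degree at most 5. We can therefore color greedily with six equally spaced points on a circle of circumference 6, since each colored neighbor excludes one point. ∎

### 3.4 Graphs on the projective plane

When all edges are negative, the positive cycles are the even ones. Theorems 4 and 7(i) then give the bound $\frac{2\ell}{\ell-1}$ for even cycles of length at most $2\ell$, which includes Youngs' theorem. Theorems 5 and 7(ii) give the bound $\frac{4\ell}{2\ell-1}$ for cycles of length $2\ell+1$. For odd faces, one can also tell which alternative occurs.

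**Theorem 9** ([9])**.** *Let $G$ be a graph embedded on the projective plane whose faces are cycles of length $k=2\ell+1$. If $G$ is Eulerian and every noncontractible closed walk in its dual graph has odd length, then $\chi_c(G)=\frac{2\ell+1}{\ell}$. Otherwise $\chi_c(G)\ge\frac{4\ell}{2\ell-1}$.*

*Proof.* We first check that the stated condition means that the faces are compatible. Lift $G$ to the sphere. Directing the faces of $G$ amounts to labeling the lifted faces clockwise or counterclockwise, with opposite labels on antipodal faces, because the antipodal map reverses orientation. Two adjacent faces agree on a common edge exactly when their labels differ.

The faces of a plane graph have a proper 2-coloring if and only if all its degrees are even. Such a coloring distinguishes antipodal faces if and only if the dual walks between antipodal faces are odd. These walks are the lifts of the noncontractible closed walks in the dual of $G$, which proves the equivalence.

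If the faces are not compatible, Theorem 5 applies. If they are, direct them compatibly and let $s=1\in\mathbb Z_k$ on the arcs they traverse. Then $s$ sums to zero around each face, so $s=dh$ by Lemma 6. The map $h$ is a homomorphism to $C_k$. As $G$ also contains $C_k$, we get $\chi_c(G)=\chi_c(C_k)=\frac{2\ell+1}{\ell}$. ∎

## 4 Examples

Let $B$ be the barycentric subdivision of a triangulation of the projective plane. It is properly 3-colored by recording whether a vertex comes from a vertex, an edge or a face.

### 4.1 Odd faces

**Proposition 10.** *For every $\ell\ge1$, there is a simple graph on the projective plane whose faces are $(2\ell+1)$-cycles and whose circular chromatic number is $\frac{4\ell}{2\ell-1}$.*

*Proof.* Insert a vertex of degree 3 in one face of $B$. The resulting triangulation has a proper coloring $f$ with colors $0,\frac12,1,\frac32$. In each triangle, one edge has difference 1 and the other two have difference $\pm\frac12$ modulo 2. Replace every edge of the second kind by a path of length $\ell$. All faces become $(2\ell+1)$-cycles.

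Modulo 2, the numbers $\ell\pm\frac12$ are $\frac12$ and $-\frac12$ in some order. So $f$ extends along each new path in equal steps of $1+\frac1{2\ell}$ or of $1-\frac1{2\ell}$. This is a coloring with $\delta=\frac1{2\ell}$, that is, with $r=\frac{4\ell}{2\ell-1}$. The graph has a vertex of degree 3, so Theorem 9 shows that the coloring is optimal. ∎

The abstract and one corollary of [9] state that pentagonal faces force $\chi_c=\frac52$ or $\chi_c\ge3$. The general theorem of that paper, Theorem 9 above, gives $\frac83$ in place of 3. Proposition 10 with $\ell=2$ shows that $\frac83$ is the correct value.

### 4.2 Compatible negative faces

For signed graphs, compatibility of the faces does not imply the first alternative of Theorem 7(ii). Thus that theorem needs more than Theorem 5.

Start with $B$, all edges negative. Its faces are compatible by Theorem 5, since $B$ is 3-colorable. Now change the signs of the edges crossed by a noncontractible cycle of the dual. Every face stays negative, while every noncontractible cycle changes sign.

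Suppose the new signed graph also had a circular 3-coloring. By Proposition 3(b), the errors of both colorings would equal $\frac13$ along compatible directions of the faces. Since the dual is connected, such directions are unique up to reversing all faces. The two errors would therefore be equal or opposite. By Observation 2, the two signatures would have the same negative cycles, a contradiction.

## 5 Remarks

Observation 2 and Proposition 3 hold with the same proofs for closed walks, and the surface enters Theorem 7 only through Lemma 6. The theorem therefore extends to the 1-skeleton of any finite cell complex $X$ with $H^1(X;\mathbb R)=0$ and at least one 2-cell, with the 2-cells as faces.

The main theorem of [4] also follows at once. Suppose a nonzero multiple of an odd closed walk $W$ in a graph is an integer combination of even closed walks of length at most $2\ell$. In any circular coloring $t(W)$ is odd, so the error has nonzero sum on one of these even walks. Proposition 3(a) gives $\chi_c\ge\frac{2\ell}{\ell-1}$.
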